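# Stein's conjecture on oriented paths holds asymptotically

Claude

*Autonomous unpublished manuscript*

**Abstract.** Stein conjectured that every oriented graph of minimum semidegree greater than $k/2$ contains every orientation of the path with $k$ edges. We prove that minimum semidegree $k/2+O(k^{14/15})$ suffices. More generally, minimum semidegree $(k+\lambda)/2+O(k^{14/15})$ forces every oriented tree with $k$ edges and $\lambda$ leaves. There is no assumption on the order of the host graph or on the maximum degree of the tree. For all $k$ and $\lambda$, the bound is best possible up to the error term.

## 1. Introduction

All digraphs are finite, with no loops or parallel arcs. An *oriented graph* is a digraph with no directed 2-cycle. We write $\delta^+(G)$ for the minimum out-degree of $G$. The *minimum semidegree* $\delta^0(G)$ is the smallest in- or out-degree in $G$.

Araújo, Santos and Stein [1] proved that every large $n$-vertex oriented graph with $\delta^0\ge(3/8+o(1))n$ contains every spanning oriented tree of bounded degree. We study the semidegree needed to force a tree in an oriented graph of arbitrary order. Greedy embedding shows that $\delta^0\ge k$ forces every oriented tree with $k$ edges. The central conjecture says that half of this is enough for paths.

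**Conjecture** (Stein [14]; see also [15]). *Every oriented graph with $\delta^0>k/2$ contains every oriented path with $k$ edges.*

### Previous results

The conjecture is known for three kinds of orientation:

- directed paths, by Jackson [7];
- paths with one change of direction, by Chen, Hou and Zhou [4];
- antidirected paths, by Gao and Lo [5], following a sequence of partial results including [9, 13, 6].

For arbitrary orientations it is known in special hosts. These are large hosts with $\delta^0\ge(3/8+o(1))n$, by Kelly [8], and hosts with no oriented 4-cycle, by Stein and Trujillo-Negrete [16]. Stein and Zárate-Guerén [17] proved an asymptotic version for balanced antidirected trees of bounded degree in dense hosts. For directed paths, Thomassé's strengthening to minimum out-degree is proved asymptotically in [11] and exactly in the recent preprint [12].

For arbitrary orientations in arbitrary hosts, we know of no earlier bound of the form $(1-\varepsilon)k$ with $\varepsilon>0$ fixed.

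### New results

For $2\le\lambda\le k$, let $f(k,\lambda)$ be the least integer $d$ such that every oriented graph with $\delta^0\ge d$ contains every oriented tree with $k$ edges and $\lambda$ leaves.

**Theorem 1.** *There is an absolute constant $C$ such that, for all $2\le\lambda\le k$,*
$$\Big\lceil\frac{k+\lambda-1}{2}\Big\rceil\le f(k,\lambda)\le\frac{k+\lambda}{2}+Ck^{14/15}.$$

The case $\lambda=2$ is the asymptotic form of Stein's conjecture. We do not prove the exact form.

**Corollary 2.** *There is an absolute constant $C'$ such that every oriented graph with $\delta^0\ge k/2+C'k^{14/15}$ contains every oriented path with $k$ edges.*

Theorem 1 also has a counterpart for tournaments. Havet and Thomassé conjectured that every tournament on $k+\lambda$ vertices contains every oriented tree with $k$ edges and $\lambda$ leaves, and Benford and Montgomery [3] proved this asymptotically. A regular tournament of that order has semidegree $(k+\lambda-1)/2$. Theorem 1 shows that, asymptotically, this semidegree alone is enough.

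We prove a stronger statement, in which one vertex has a prescribed image and each edge has its own host. Call a digraph *thin* if every vertex set $A$ spans at most $|A|^2/2$ arcs. Oriented graphs are thin, and deleting arcs preserves thinness. In a rooted tree, $y^-$ denotes the parent of $y$.

**Theorem 3.** *There is an absolute constant $C$ such that every tree $T$ with $k\ge2$ edges and $\lambda$ leaves can be rooted at a vertex $r$ so that the following holds. For each $y\in V(T)\setminus\{r\}$, let $G_y$ be a thin digraph on a common vertex set $V$ with*
$$\delta^+(G_y)\ge\frac{k+\lambda}{2}+Ck^{14/15}.$$
*Then for every $v\in V$ there is an injection $\varphi:V(T)\to V$ such that $\varphi(r)=v$ and $\varphi(y^-)\varphi(y)$ is an arc of $G_y$ for every $y\ne r$.*

### Outline of the proof

We split $T$ at a centroid into at most three parts, and embed each part in its own class of a random partition of $V$. So we must show that, when out-degrees are about $d$, a random set of density $p$ accommodates a part whose edges and leaves together number about $2pd$.

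The factor $2$ comes from a deterministic inequality about the cost of walks (Section 2). In Sections 3 and 4 we turn this inequality into an embedding of a small piece of the tree. This uses the multiplicative weights method (see [2]) and exponential clocks, in the spirit of the soft local times of Popov and Teixeira [10].

The main difficulty is to join the pieces. In a large host, the neighbourhood of the current vertex may depend on the whole earlier embedding. For example, take a complete $d$-ary out-tree of height $d+1$, and add arcs from each leaf to all its ancestors except its parent. This oriented graph has out-degree $d$, but no directed path from the root has more than $d+1$ arcs.

Section 5 deals with this by a dichotomy. We maintain a set $S$ of polynomially many vertices.

- If the next piece can escape from $S$, it uses almost none of the random density. We delete its vertices and pay in minimum degree.
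- Otherwise we can make the piece end in $S$. A union bound over its possible endpoints then lets us continue without deleting anything, and we pay only in density.

Up to lower-order terms, no piece is paid for in both ways.

## 2. Cheap walks

Thinness is used only through the following lemma.

**Lemma 4.** *Let $X,Y$ be vertex sets in a thin digraph, with $X\neq\emptyset$. If every vertex of $X$ has at least $d$ out-neighbours in $Y$, then $|Y|+|Y\setminus X|\ge2d$.*

*Proof.* Let $A=X\cap Y$. If $A=\emptyset$, then $|Y\setminus X|=|Y|\ge d$. Otherwise some vertex of $A$ has at most $|A|/2$ out-neighbours in $A$. Hence $2d\le|A|+2|Y\setminus X|=|Y|+|Y\setminus X|$. ∎

We write $c(B)=\sum_{u\in B}c(u)$ and $x_+=\max\{x,0\}$.

**Lemma 5.** *Let $d,m,t$ be positive integers. Let $G_1,\dots,G_t$ be thin digraphs on $V$ with minimum out-degree at least $d+m$, and let $c:V\to[0,\infty)$. There are sets $M_i(v)\subseteq N^+_{G_i}(v)$ of size $m$, for $1\le i\le t$ and $v\in V$, such that every sequence $v_0,\dots,v_t$ with $v_i\in M_i(v_{i-1})$ for all $i$ satisfies*
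$$\sum_{i=1}^tc(v_i)\le\frac{t+1}{2d}\,c(V).$$

*Proof.* Put $g_t=0$. For $i=t,\dots,1$, let $M_i(v)$ consist of $m$ out-neighbours of $v$ in $G_i$ with the smallest values of $c+g_i$, and put
$$g_{i-1}(v)=\max_{u\in M_i(v)}\big(c(u)+g_i(u)\big).$$
For $0\le i\le t$, define
$$a_i=\max_{u\in V}g_i(u),\qquad E_i=\sum_{u\in V}\big(c(u)+g_i(u)-a_i\big)_+.$$
Every sequence as in the statement has $\sum_{i=1}^t c(v_i)\le g_0(v_0)\le a_0$. We claim that, for $1\le i\le t$,
$$2d\,(a_{i-1}-a_i)\le c(V)+E_i-E_{i-1}.\tag{1}$$
Since $a_t=0$, $E_t=c(V)$ and $E_0\ge0$, summing (1) gives $2da_0\le(t+1)c(V)$, as required.

To prove (1), put $\Delta=a_{i-1}-a_i$ and
$$e(u)=\big(c(u)+g_i(u)-a_i\big)_+,\qquad z(u)=a_{i-1}-g_{i-1}(u).$$
Then $0\le e\le c$ and $z\ge0$. The right side of (1) equals
$$\sum_ue(u)+\sum_u\min\{c(u),z(u)\}.$$
This is nonnegative, so we may assume that $\Delta>0$. For $0<s<\Delta$, let
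$$X_s=\{u:z(u)<\Delta-s\},\qquad Y_s=\{u:e(u)>s\}.$$
The set $X_s$ is nonempty, because $z$ vanishes somewhere. If $v\in X_s$, then $g_{i-1}(v)>a_i+s$. Every $u\in N^+_{G_i}(v)\setminus M_i(v)$ satisfies $c(u)+g_i(u)\ge g_{i-1}(v)$, and so lies in $Y_s$. There are at least $d$ such vertices $u$. Lemma 4 therefore gives
$$2d\le|Y_s|+|Y_s\setminus X_s|.$$

Integrate over $s\in(0,\Delta)$. A vertex $u$ contributes at most $e(u)$ to the integral of $|Y_s|$. It lies in $Y_s\setminus X_s$ only if both $0<s<c(u)$ and $\Delta-z(u)\le s<\Delta$. So it contributes at most $\min\{c(u),z(u)\}$ to the integral of $|Y_s\setminus X_s|$. This proves (1). ∎

## 3. Random labels and a race

In Sections 3–5, $N$ is an integer larger than a suitable absolute constant, and
$$b=N^{14},\qquad \ell=N^{12},\qquad \ell_0=N^{10},\qquad \sigma=N^{-6},\qquad \gamma=1+\frac5N,\qquad \eta=N^{16}e^{-N^6}.$$

Give the vertices $u\in V$ independent *labels* $L(u)$, uniform in $(0,1)$. Put $\tau(u)=-\log(1-L(u))$. Then $\tau(u)$ is exponential with mean $1$, and $L(u)\le\tau(u)$.

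We explore the labels by a *race*. Each vertex has a *level* $h(u)$, initially $0$. In each round we choose a set $B$ of $b$ vertices that have not yet won. We raise their levels at the same speed until some $u\in B$ has $h(u)=\tau(u)$. This vertex *wins* the round. We denote the common increase of the levels by $\xi/b$. The *history* consists of the sets $B$, the numbers $\xi$ and the winners so far. The choice of $B$ may depend on the history.

The exponential distribution is memoryless. So, conditional on the history, the variables $\tau(u)-h(u)$ for the non-winners $u$ are independent exponentials with mean $1$. This gives the following facts.

**(R1)** Conditional on the history, the next winner is uniform in $B$, the next $\xi$ is exponential with mean $1$, and the two are independent.

**(R2)** Every winner $u$ satisfies $L(u)\le h(u)$.

**(R3)** Let $\pi:V\to[0,1]$. Conditional on the history, the events $L(u)\le\pi(u)$ for the non-winners $u$ are independent, and have probabilities at least $\pi(u)-h(u)$.

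**(R4)** If $t\le m$, then $\mathbb P(\xi_1+\dots+\xi_t>4m)\le e^{-m}$.

For (R3), note that for fixed numbers $\pi$ and $h$ we have
$$\mathbb P(L\le\pi\mid\tau>h)\ge\pi-\mathbb P(\tau\le h)\ge\pi-h.$$
For (R4), use $\mathbb Ee^{\xi/2}=2$ and Markov's inequality, which give the bound $2^te^{-2m}\le e^{-m}$.

## 4. Embedding a small piece

Fix a tree $T$ with root $r$. The *weight* of a set $W\subseteq V(T)\setminus\{r\}$ is
$$w(W)=|W|+|\{y\in W:y\text{ is a leaf of }T\}|.$$
A set $U\subseteq V(T)\setminus\{r\}$ is *closed* if it contains all children of its elements. Its *components* are the vertex sets of the components of $T[U]$. Each component consists of a *top vertex* and all its descendants.

A *task with surplus $m$* consists of:

- a closed set $U$ and an integer $d$ with $w(U)<d\le N^{15}$;
- thin digraphs $G_y$ on $V$, for $y\in U$, with $\delta^+(G_y)\ge d+m$;
- for each component of $U$, a vertex of $V$, called its *anchor*.

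A set $W\subseteq U$ is *initial* if $y\in W$ and $y^-\in U$ imply $y^-\in W$. An *embedding* of an initial set $W$ is an injection $\varphi:W\to V$ such that $\varphi(y^-)\varphi(y)$ is an arc of $G_y$ for all $y\in W$. When $y$ is a top vertex, we read $\varphi(y^-)$ as the anchor of its component. Anchors need not be distinct, and they may lie in the image of $\varphi$. A *solution* of the task is an embedding of $U$.

A path in $T$ is *descending* if each vertex after the first is a child of the previous one. For such a path $Q$, let $|Q|$ be its number of vertices.

**Lemma 6.** *Consider a task with surplus $2b$. Let $Q_1,\dots,Q_J$ be disjoint descending paths in $U$, with at most $N$ vertices each and at most $b$ vertices in total. Suppose that $Q_1\cup\dots\cup Q_j$ is initial for every $j$, and put*
$$H_j=\frac{1+2/N}{2d}\sum_{i\le j}(|Q_i|+1).$$
*With probability at least $1-\eta$, there is an embedding $\varphi$ of $Q_1\cup\dots\cup Q_J$ such that $L(\varphi(y))\le\sigma+H_j$ for all $j$ and all $y\in Q_j$.*

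*Proof.* We embed the paths in order, using one round of the race for each vertex. Put $\theta=N^{12}$ and
$$\Phi=2d+\sum_{u\in V}\big(e^{\theta h(u)}-1\big).$$
Let $\Phi_j$ be the value of $\Phi$ after $Q_j$ has been embedded, with $\Phi_0=2d$.

Condition on the history just before $Q_j=y_1\dots y_t$ is embedded. Let $c(u)=e^{\theta h(u)}-1$ at this moment, so that $\Phi_{j-1}=2d+c(V)$. Apply Lemma 5 to $G_{y_1},\dots,G_{y_t}$ and $c$, with $m=2b$. Put $v_0=\varphi(y_1^-)$. For $i=1,\dots,t$, let $B_i$ consist of the first $b$ non-winners in $M_i(v_{i-1})$, in a fixed ordering of $V$. These exist because there are at most $b$ winners. Run a round on $B_i$, with increase $\xi_i/b$ and winner $v_i$, and set $\varphi(y_i)=v_i$.

The set $B_i$ depends only on $v_1,\dots,v_{i-1}$. So by (R1), the variables $\xi_1,\dots,\xi_t$ are independent of each other and of the whole sequence $(B_i,v_i)_{i\le t}$. Moreover, $\mathbb E\,c(B_i)=b\,\mathbb E\,c(v_i)$.

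Round $i$ increases $\Phi$ by at most
$$\big(b+c(B_i)\big)\,e^{\theta(\xi_1+\dots+\xi_{i-1})/b}\,\big(e^{\theta\xi_i/b}-1\big).$$
Since $\theta/b=N^{-2}$, the expectation of this expression is
$$\theta\,(1-N^{-2})^{-i}\,\big(1+\mathbb E\,c(v_i)\big).$$
For $i\le N$ we have $(1-N^{-2})^{-i}\le1+2/N$. Summing over $i$ and using Lemma 5, we obtain the following bound on the conditional expectation of $\Phi_j$:
$$\mathbb E\,\Phi_j\le\Phi_{j-1}+\theta\Big(1+\frac2N\Big)\Big(t+\frac{t+1}{2d}c(V)\Big)\le\Phi_{j-1}\big(1+\theta(H_j-H_{j-1})\big).$$

Thus $\Phi_je^{-\theta H_j}$ is a nonnegative supermartingale with initial value $2d$. By the maximal inequality, the probability that it ever exceeds $e^{\theta\sigma}$ is at most $2de^{-\theta\sigma}\le\eta$. Suppose that it never does. Since $e^{\theta h(u)}\le\Phi$ for every $u$, all levels are at most $\sigma+H_j$ just after $Q_j$ has been embedded. The lemma follows from (R2). ∎

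Let $K$ be a component of $U$, and let $y_1y_2\dots$ be a descending path starting at its top vertex. We write $K_s$ for the set obtained from $K$ by removing all proper descendants of $y_s$. Thus $K_s$ consists of $y_1,\dots,y_s$ and the subtrees that hang off the path at $y_1,\dots,y_{s-1}$. It is initial, and $U\setminus K_s$ is closed.

**Lemma 7.** *Consider a task with surplus $2b$.*

*(a) Let $W$ be a union of components with $|W|\le b$. With probability at least $1-\eta$, there is an embedding of $W$ using only labels at most $\sigma+\gamma w(W)/(2d)$.*

*(b) Let $y_1\dots y_\ell$ be a descending path from the top of a component $K$, with $|K_\ell|\le b$. With probability at least $1-\eta$, there is an embedding $\varphi$ of $K_\ell$ such that*
$$L(\varphi(y))\le\sigma+\frac{\gamma w(K_s)}{2d}\qquad\text{whenever }\ell_0\le s\le\ell\text{ and }y\in K_s.$$

*Proof.* Let $F$ consist of a vertex of $U$ and all its descendants. Take the leaves in $F$ one at a time. For each, take the descending path formed by that leaf and those of its ancestors in $F$ that are not yet covered. Cut each such path, with $t$ vertices say, into $\lceil t/N\rceil$ pieces of at most $N$ vertices, listed from top to bottom. The resulting list partitions $F$, never lists a vertex before its parent, and satisfies
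$$\sum_Q(|Q|+1)\le(1+1/N)\,w(F).$$

For (a), concatenate these lists over the components in $W$ and apply Lemma 6.

For (b), cut $y_1\dots y_\ell$ into consecutive blocks of $N$ vertices. List the blocks in order. Directly after each block, insert the lists of the subtrees hanging at its vertices $y_i$ with $i<\ell$, in increasing order of $i$. For each $s$, the paths that meet $K_s$ form an initial segment of the whole list. For $s\ge\ell_0$, the sum of $|Q|+1$ over this segment is at most
$$(1+1/N)\,w(K_s)+N+1\le(1+2/N)\,w(K_s).$$
Now apply Lemma 6, and note that $(1+2/N)^2\le\gamma$. ∎

## 5. Joining the pieces

For a closed set $U$ with $|U|\le N^{15}$, define
$$\rho(U)=\frac2b\sum_K\Big(|K|-\frac b2\Big)_+,\qquad \mu(U)=\frac{|U|}{\ell_0}+\rho(U),$$
where the sum is over the components $K$ of $U$. The function $x\mapsto(x-b/2)_+$ is nondecreasing and superadditive on $[0,\infty)$. Hence $\rho$ does not increase when we pass to a closed subset. Also $\rho(U)\le2N$ and $\mu(U)\le2N^5$.

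Put $q=4\ell/b=4N^{-2}$. For a task, put
$$p(U,d)=\frac{\gamma w(U)}{2d}+\frac{4\sigma|U|}{\ell_0}+q\rho(U)+\sigma.$$
The second term is at most $4/N$ and the third is at most $8/N$. Since $w(U)<d$, we have
$$p(U,d)+q\le\frac{w(U)}{2d}+\frac{15}N<1.\tag{2}$$

**Proposition 8.** *Consider a task with surplus $4b$, and a set $S\subseteq V$ with $|S|\le b(N^{15}-d)$. Put $p=p(U,d)$ and*
$$\pi(u)=\begin{cases}p&\text{if }u\in S,\\ p+q&\text{if }u\notin S.\end{cases}$$
*Let $R=\{u:L(u)\le\pi(u)\}$ and $\Lambda=N^{42}$. The probability that the task has no solution with image in $R$ is at most $\eta\Lambda^{1+\mu(U)}$.*

*Proof.* We use induction on $|U|$. The case $U=\emptyset$ is trivial. By monotonicity, the induction hypothesis applies to any random set that contains vertices independently with at least the stated probabilities.

**Small components.** Suppose first that every component of $U$ has at most $b$ vertices. Merge the components into groups of at most $b$ vertices, until at most one group has size at most $b/2$. There are then at most $2|U|/b+1\le2N+1$ groups.

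Assign to each group $W$ an interval of length $\sigma+\gamma w(W)/(2d)$. These lengths sum to at most $p$, so we can choose the intervals to be disjoint subsets of $[0,p]$. The distribution of the set of vertices with label in an interval depends only on the length of the interval. So by Lemma 7(a), with probability at least $1-(2N+1)\eta\ge1-\eta\Lambda$, every group has an embedding with labels in its own interval. Together these embeddings form a solution in $R$.

**A large component.** From now on, let $K$ be a component with $|K|>b$. Let $v_0$ be its anchor and $y_1$ its top vertex. Let $y_{i+1}$ be a child of $y_i$ with the most descendants, and stop on reaching $y_\ell$ or a leaf. This gives a path $y_1\dots y_t$ with $t\le\ell$.

There will be three cases. The first two use the following step.

*The deletion step.* Run $t$ rounds of the race, where round $i$ uses a set $B_i\subseteq N^+_{G_{y_i}}(v_{i-1})$ and has winner $v_i$. Define the *residual task* as follows. Put
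$$U'=U\setminus\{y_1,\dots,y_t\},\qquad d'=d-t.$$
Delete from every $G_y$ all arcs into $v_1,\dots,v_t$. A component whose top vertex has parent $y_i$ gets the anchor $v_i$, and the other components keep their anchors. This is a task with surplus $4b$, because $w(U')\le w(U)-t<d'$. Since $w(U)<d$, we also have
$$\frac{w(U')}{d'}\le\frac{w(U)-t}{d-t}\le\frac{w(U)}d.\tag{3}$$

We will choose a set $S'$, determined by the history, with $|S'|\le|S|+tb\le b(N^{15}-d')$. Let $p'=p(U',d')$, and define $\pi'$ from $p'$ and $S'$ as in the proposition. We will check that $\mu(U')\le\mu(U)-1$ and that, with probability at least $1-\eta$, the final levels satisfy
$$\pi(u)-h(u)\ge\pi'(u)\qquad\text{for all }u\in V.\tag{4}$$

These two facts complete the induction step. Indeed, condition on a history satisfying (4). Then $v_1,\dots,v_t\in R$ by (R2). No solution of the residual task uses these vertices. So by (R3) and the induction hypothesis, the residual task has a solution in $R$ except with probability at most $\eta\Lambda^{\mu(U)}$. Together with $y_i\mapsto v_i$, this solves the original task. The total failure probability is at most $\eta+\eta\Lambda^{\mu(U)}\le\eta\Lambda^{1+\mu(U)}$.

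**Case 1: $|K_t|>b$.**

Every component of $K\setminus\{y_1,\dots,y_t\}$ has at most $|K|-b/2$ vertices. Indeed, a component below $y_t$ has at most $|K|-|K_t|$ vertices. Any other component has at most $|K|/2$ vertices, by the choice of the path.

It follows that these components contribute at most $|K|-b$ to the sum defining $\rho(U')$. This is clear if at most one of them has more than $b/2$ vertices. If at least two do, then $b/2$ is subtracted at least twice. Since $K$ contributed $|K|-b/2$, we get $\rho(U')\le\rho(U)-1$. Hence $\mu(U')\le\mu(U)-1$ and, by (3), $p'\le p-q$.

Perform the deletion step with $S'=S$, taking for $B_i$ any $b$ non-winners in $N^+_{G_{y_i}}(v_{i-1})$. By (R4), with probability at least $1-e^{-\ell}\ge1-\eta$, all levels are at most $4\ell/b=q$. Then (4) holds.

In the remaining cases $|K_t|\le b$. Then $y_t$ is not a leaf, since otherwise $K_t=K$. Thus $t=\ell$. Put $Z_\ell=V\setminus S$. For $i=\ell-1,\dots,0$, let $Z_i$ be the set of vertices $v$ such that

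- $v$ has at least $2b$ out-neighbours in $Z_{i+1}$ in the digraph $G_{y_{i+1}}$, and
- if $i>\ell_0$, then $v\notin S$.

**Case 2: $|K_t|\le b$ and $v_0\in Z_0$.** Here the path can escape from $S$.

Perform the deletion step, taking for $B_i$ any $b$ non-winners in $N^+_{G_{y_i}}(v_{i-1})\cap Z_i$. This is possible because $v_{i-1}\in Z_{i-1}$ and there are fewer than $b$ winners. Put $S'=S\cup B_1\cup\dots\cup B_\ell$. We have $\mu(U')\le\mu(U)-\ell/\ell_0\le\mu(U)-1$. By (3),
$$p'\le p-4\sigma\ell/\ell_0=p-4N^{-4}.$$

By (R4), with probability at least $1-e^{-\ell_0}-e^{-\ell}\ge1-\eta$, we have both
$$\xi_1+\dots+\xi_{\ell_0}\le4\ell_0\qquad\text{and}\qquad\xi_1+\dots+\xi_\ell\le4\ell.$$
The sets $B_i$ with $i>\ell_0$ avoid $S$. So on this event,

- $h\le4\ell_0/b=4N^{-4}$ on $S$, where $\pi=p$ and $\pi'=p'$;
- $h\le q$ on $S'\setminus S$, where $\pi=p+q$ and $\pi'=p'$;
- $h=0$ outside $S'$, where $\pi=p+q$ and $\pi'=p'+q$.

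Therefore (4) holds.

**Case 3: $|K_t|\le b$ and $v_0\notin Z_0$.** Here we force the path into $S$.

For $1\le i\le\ell$, obtain $G^*_{y_i}$ from $G_{y_i}$ as follows: whenever a vertex has fewer than $2b$ out-neighbours in $Z_i$, delete all its arcs to $Z_i$. Replacing each $G_{y_i}$ by $G^*_{y_i}$ gives a task with surplus $2b$, which we call the *modified task*.

We claim that every embedding $\varphi$ of $K_\ell$ for the modified task satisfies
$$\varphi(y_s)\in S\quad\text{for some }s\text{ with }\ell_0<s\le\ell.\tag{5}$$
Suppose not, and write $v_i=\varphi(y_i)$. If $v_{i-1}\notin Z_{i-1}$, then $v_{i-1}$ must fail the first condition in the definition of $Z_{i-1}$. Its arcs to $Z_i$ were therefore deleted, and so $v_i\notin Z_i$. By induction $v_\ell\notin Z_\ell$. This means $v_\ell\in S$, a contradiction.

For $\ell_0<s\le\ell$ and $x\in S$, define a task $\mathcal T_{s,x}$ on the closed set $U_s=U\setminus K_s$. It has the same $d$ and the original digraphs $G_y$. The components below $y_s$ get the anchor $x$, and the other components keep their anchors. These tasks have surplus $4b$ and do not depend on the labels. There are at most $\ell|S|\le N^{41}$ of them. Put
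$$\alpha_s=\sigma+\frac{\gamma w(K_s)}{2d},\qquad R_s=\{u:\alpha_s<L(u)\le\pi(u)\}.$$
Since $|K_s|\ge\ell_0$, we have
$$\mu(U_s)\le\mu(U)-1\qquad\text{and}\qquad 0\le p(U_s,d)\le p-\alpha_s.$$
The set $R_s$ contains each vertex $u$ independently with probability $\pi(u)-\alpha_s$. By the induction hypothesis, applied with the same set $S$, the task $\mathcal T_{s,x}$ has a solution in $R_s$ except with probability at most $\eta\Lambda^{\mu(U)}$.

Apply Lemma 7(b) to the modified task, and take a union bound. Except with probability at most
$$\eta+N^{41}\eta\Lambda^{\mu(U)}\le\eta\Lambda^{1+\mu(U)},$$
the embedding $\varphi$ of Lemma 7(b) exists and every task $\mathcal T_{s,x}$ has a solution in $R_s$.

On this event, choose $s$ as in (5) and put $x=\varphi(y_s)$. The restriction of $\varphi$ to $K_s$ uses labels at most $\alpha_s\le p$. Its image therefore lies in $R\setminus R_s$. Together with the solution of $\mathcal T_{s,x}$ in $R_s$, it gives a solution of the original task in $R$. ∎

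**Corollary 9.** *Consider a task with surplus $4b$, and an interval $I\subseteq[0,1]$ of length $w(U)/(2d)+15/N$. With probability at least $9/10$, the task has a solution using only labels in $I$.*

*Proof.* Apply Proposition 8 with $S=\emptyset$, and use (2). The failure probability is at most
$$N^{16}\exp\big(-N^6+42(2N^5+1)\log N\big),$$
which is less than $1/10$ for large $N$. ∎

## 6. Proofs of the theorems

*Proof of Theorem 3.* If all the $G_y$ have minimum out-degree at least $k$, we can embed $T$ greedily. So, by choosing $C$ large, we may assume that $k$ is large. Put
$$N=\big\lceil(2k)^{1/15}\big\rceil,\qquad d=\Big\lceil\frac{k+\lambda}2\Big\rceil+45N^{14}.$$
Since $\lambda\le k$, we have $d\le N^{15}$. If $C$ is large enough, then $\delta^+(G_y)\ge d+4b+1$ for every $y$.

Give each leaf of $T$ weight $2$ and every other vertex weight $1$. The total weight is $k+\lambda+1$. Let $r$ be a weighted centroid, so that every component of $T-r$ has weight at most $(k+\lambda+1)/2$. Merge these components into groups for as long as this bound can be maintained. Among four or more groups, the two lightest can always be merged. We thus partition $V(T)\setminus\{r\}$ into at most three closed sets $U_i$, with
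$$w(U_i)<d\qquad\text{and}\qquad\sum_iw(U_i)\le k+\lambda.$$

Delete from every $G_y$ all arcs into $v$, and give every component the anchor $v$. Each $U_i$ now defines a task with surplus $4b$. Moreover,
$$\sum_i\Big(\frac{w(U_i)}{2d}+\frac{15}N\Big)\le1-\frac{45N^{14}}d+\frac{45}N\le1.$$
So we can choose disjoint intervals in $[0,1]$, one for each task, of the lengths required by Corollary 9. With probability at least $7/10$, every task has a solution with labels in its own interval. These solutions have disjoint images and avoid $v$. Together with $r\mapsto v$, they give the required injection. ∎

*Proof of Theorem 1.* For the upper bound, let $G$ be an oriented graph and $T$ an oriented tree. Root the underlying tree as in Theorem 3. Let $G_y=G$ if the edge $y^-y$ is directed towards $y$. Otherwise let $G_y$ be the reverse of $G$. Each $G_y$ is thin and has $\delta^+(G_y)\ge\delta^0(G)$, so Theorem 3 applies.

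For the lower bound, take a path $x_0\dots x_t$ with $t=k-\lambda+1$, and attach $\lambda-1$ new leaves to $x_0$. This tree has $k$ edges and $\lambda$ leaves. Its bipartition class not containing $x_0$ has size
$$m=\lambda-1+\Big\lceil\frac t2\Big\rceil=\Big\lceil\frac{k+\lambda-1}2\Big\rceil.$$
Direct all edges towards this class. Let $G$ be the blow-up of a directed triangle with three parts of size $m-1$, so that $\delta^0(G)=m-1$. The tree is connected, and each of its vertices is a source or a sink. So any copy in $G$ would have all $m$ sinks in one part, which is impossible. Hence $f(k,\lambda)\ge m$. ∎

## 7. Concluding remarks

Replacing each edge of a triangle-free graph by two opposite arcs gives a thin digraph, by Mantel's theorem. So Theorem 3 also shows that every triangle-free graph of minimum degree at least $(k+\lambda)/2+Ck^{14/15}$ contains every tree with $k$ edges and $\lambda$ leaves. Complete bipartite graphs show that this is tight up to the error term.

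We have not optimised the exponent $14/15$. It is natural to ask whether the lower bound in Theorem 1 is always the exact value of $f(k,\lambda)$. For $\lambda=2$, this is Stein's conjecture.
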